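\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rmk}[Def]{Remark}
\newtheorem{ex}[Def]{Example}

\theoremstyle{plain}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{lem}[Def]{Lemma}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A Short Proof of a Feasibility Condition\\ for the AT4 Family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be an antipodal tight distance-regular graph $\mathrm{AT4}(p,q,r)$ of diameter $4$.
Xia, Lee, and Koolen proved that $r\leq(p+q^3)(p+q)^{-1}$, and that equality forces the $\mu$-graphs of $\Gamma$ to be strongly regular with explicit parameters.
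We deduce both assertions from one trace computation: we construct a real symmetric matrix that fixes a space of dimension $r-1$ and whose square has trace $(q^3-q)(p+q)^{-1}$.
The proof needs only the intersection number $c_2$ and the parameters of the local graphs.
When equality holds, the same matrix shows that the second subconstituents of $\Gamma$ are locally strongly regular.
It also gives a direct proof of the known nonexistence of $\mathrm{AT4}(q^3-2q,q,2)$ for $q\equiv 3\pmod 4$.
\bigskip

\noindent
{\bf Keywords:} Distance-regular graph, AT4 family, Local graph, $\mu$-graph

\medskip
\noindent
{\bf 2020 Mathematics Subject Classification:} 05E30
\end{abstract}

\section{Introduction}
Let $\Gamma$ be a non-bipartite distance-regular graph with eigenvalues $k=\theta_0>\cdots>\theta_d$, where $d\geq3$.
Following Juri\v{s}i\'{c}, Koolen, and Terwilliger \cite{jkt2000}, one calls $\Gamma$ \emph{tight} if it attains their bound
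\begin{equation*}
	\left(\theta_1+\frac{k}{a_1+1}\right)\left(\theta_d+\frac{k}{a_1+1}\right)\geq-\frac{ka_1b_1}{(a_1+1)^2}.
\end{equation*}
The local graphs of a tight graph are strongly regular \cite{jkt2000}.
See \cite[Section 6.1]{vDKT} for a survey, and \cite{kl2023} for later work based on the local graphs.

A tight antipodal $r$-cover of diameter four, whose local graphs have nontrivial eigenvalues $p>-q$, is called an $\mathrm{AT4}(p,q,r)$ graph.
Juri\v{s}i\'{c} and Koolen introduced this parametrization in \cite{jk2002}, and studied the members with complete multipartite $\mu$-graphs in \cite{jk2007,jk2011}.
The main theorem of Xia, Lee, and Koolen \cite[Theorem 3.2]{xlk} is the feasibility condition $r\leq(p+q^3)(p+q)^{-1}$, together with a description of the $\mu$-graphs in the case of equality.
Their proof, the only earlier one we know of, examines the spectrum of a union $H$ of $r$ $\mu$-graphs inside a local graph.
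They bound the multiplicity of $-q$ by interlacing, appeal to \cite[Theorem 4.3]{jk2007} for an eigenvalue other than $p$ and $-q$, and apply the Cauchy--Schwarz inequality to the remaining eigenvalues.
To solve the resulting inequality for $r$, they determine the sign of a denominator in each of the four cases of \cite[Corollary 4.5]{jk2007}.

In this paper we prove the theorem without these four steps.
We keep from \cite{xlk} the set $H$, the idea of exploiting its repeated eigenvalue $p$, and the use of a second moment.
The new ingredient is a weighting of the whole local graph, by $1$ on $H$ and by $-1/q$ elsewhere.
Multiplication by this weighting, compressed to the $p$-eigenspace of the local graph, is a symmetric matrix $X$, and the feasibility condition is precisely the inequality $r-1\leq\tr(X^2)$.
Compressions of this kind are the multiplication maps familiar from Norton algebras \cite{cgs1978}.
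The formula by which we evaluate the trace is the standard one behind the Schur product theorem and the Krein conditions; cf. \cite[Section 2.3]{BCN}.

Section \ref{prelim} fixes notation and recalls the parameters of $\mathrm{AT4}(p,q,r)$.
Section \ref{sec:FC} contains the complete proof of the feasibility condition and its equality case; see Theorem \ref{main}.
The last two sections are applications.
In Section \ref{sec:eq} we show that equality makes the second subconstituents locally strongly regular; see Theorem \ref{local}.
In Section \ref{sec:two} we recover the nonexistence of $\mathrm{AT4}(q^3-2q,q,2)$ for $q\equiv3\pmod4$.

\section{Preliminaries}\label{prelim}
In this section we collect the facts on which the proof rests.
Our notation for distance-regular graphs and their intersection numbers $a_i,b_i,c_i$ is that of \cite{BCN}.
We write $\partial$ for the distance in a graph $\Gamma$, and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, with $\Gamma(x)=\Gamma_1(x)$.
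A set of vertices is identified with the subgraph it induces.
Thus $\Gamma(x)$ is the \emph{local graph} at $x$, $\Gamma_2(x)$ is the \emph{second subconstituent} at $x$, and the sets $\Gamma(x)\cap\Gamma(y)$ with $\partial(x,y)=2$ are the \emph{$\mu$-graphs}.

A $k$-regular graph on $n$ vertices is \emph{strongly regular} with parameters $(n,k,a,c)$ if two distinct vertices have $a$ or $c$ common neighbors according as they are adjacent or not.
As in the definition in \cite{xlk}, complete and edgeless graphs are not excluded; for them one of the two conditions is vacuous.

A distance-regular graph $\Gamma$ of diameter four is an \emph{antipodal $r$-cover} if its vertex set is partitioned into \emph{antipodal classes} of size $r$, such that two distinct vertices are at distance $4$ exactly when they lie in the same class.
In such a graph, a vertex is at distance $1$ or $3$ from $y$ if and only if it has a neighbor in the class of $y$.
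Hence $\Gamma_2(y)$ consists of the vertices that neither lie in this class nor have a neighbor in it.
In particular, $\Gamma_2(y)$ depends only on the class of $y$.

\begin{lem}[cf. \cite{jk2002}]\label{param}
Let $\Gamma$ be an $\mathrm{AT4}(p,q,r)$ graph.
Then $p\geq1$, $q\geq2$, $r\geq2$ are integers, and {\rm(i)}, {\rm(ii)} below hold.
\begin{enumerate}[\normalfont(i)]
	\item $c_2=q(p+q)/r$.
	\item Every local graph is strongly regular with parameters $(q(pq+p+q),\,p(q+1),\,2p-q,\,p)$. Its eigenvalues on the orthogonal complement of the all-ones vector are $p$ and $-q$.
\end{enumerate}
\end{lem}

All vectors and matrices are real.
We write $\one$ for the all-ones vector, $J$ for the all-ones matrix, and $\circ$ for the entrywise product.
For a set $U$ of indices, $g_U$ denotes the restriction of a vector $g$ to $U$, and $Y_U$ denotes the principal submatrix of a matrix $Y$ on $U$.

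\section{The feasibility condition}\label{sec:FC}
In this section we prove the theorem of Xia, Lee, and Koolen.
Let $\Gamma$ be an $\mathrm{AT4}(p,q,r)$ graph, let $x,y$ be any two vertices at distance $2$, and let $y=y_1,\ldots,y_r$ be the antipodal class of $y$.
Put
\begin{equation*}
	M_i:=\Gamma(x)\cap\Gamma(y_i),\qquad H:=M_1\cup\cdots\cup M_r,\qquad K:=\Gamma(x)\setminus H.
\end{equation*}
Each $M_i$ is a $\mu$-graph.
It is $p$-regular, because the neighbors in $M_i$ of $u\in M_i$ are the common neighbors of $x$ and $y_i$ in the local graph at $u$.
Since the $y_i$ are at mutual distance $4$, the $M_i$ are disjoint and no edge joins two of them.
By Lemma \ref{param}, $|H|=q(p+q)$ and $|K|=pq^2$.

Let $A$ be the adjacency matrix of $\Gamma(x)$.
The matrix
\begin{equation}\label{E}
	E:=\frac{1}{p+q}\left(A+qI-\frac1qJ\right)
\end{equation}
fixes the $p$-eigenvectors of $A$, and annihilates $\one$ and the $(-q)$-eigenvectors.
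So it is the orthogonal projection onto the $p$-eigenspace.
Let $f$ be the vector equal to $1$ on $H$ and to $-1/q$ on $K$, and define the symmetric matrices
\begin{equation*}
	D:=\mathrm{diag}(f),\qquad X:=EDE.
\end{equation*}
Finally, let $W$ be the space of vectors that vanish on $K$, are constant on each $M_i$, and have sum zero.
Then $\dim W=r-1$.
Let $P$ be the orthogonal projection onto $W$.

\begin{lem}\label{key}
The matrix $X$ has the following properties {\rm(i)}, {\rm(ii)}.
\begin{enumerate}[\normalfont(i)]
	\item $Xg=Eg=g$ for all $g\in W$.
	\item $\tr(X^2)=(q^3-q)/(p+q)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The $M_i$ are $p$-regular with no edges between them, so $g^\top Ag=p\,g^\top g$.
Also $Jg=0$, so $g^\top Eg=g^\top g$.
As $E$ is an orthogonal projection, $Eg=g$.
Since $Dg=g$, we get $Xg=g$.

\noindent
(ii) From the sizes of $H$ and $K$ we have $\one^\top f=q^2$ and $f^\top f=p(q+1)+q^2$.
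A vertex of $H$ has $p$ neighbors in $H$ and $pq$ in $K$, so $Af$ vanishes on $H$.
Therefore $f^\top Af=-q^{-1}\one^\top Af=-pq(q+1)$.
Squaring the entries of \eqref{E} gives
\begin{equation*}
	(p+q)^2\,E\circ E=(q^2-2)I+\frac{q-2}{q}A+\frac{1}{q^2}J.
\end{equation*}
Since $\tr(X^2)=\tr(EDED)=\sum_{u,v}f(u)f(v)(E_{uv})^2=f^\top(E\circ E)f$, we obtain
\begin{align*}
	(p+q)^2\,\tr(X^2)&=(q^2-2)\bigl(p(q+1)+q^2\bigr)-(q-2)p(q+1)+q^2\\
	&=(q^3-q)(p+q).\qedhere
\end{align*}
\end{proof}

\begin{thm}[{\cite[Theorem 3.2]{xlk}}]\label{main}
Every $\mathrm{AT4}(p,q,r)$ graph satisfies
\begin{equation}\label{bound}
	r\leq\frac{p+q^3}{p+q}.
\end{equation}
In the case of equality, each of its $\mu$-graphs is strongly regular with parameters
\begin{equation}\label{mu}
	\left(\frac{q(p+q)}{r},\ p,\ (q-1)(q-2)+\frac{2(p-1)}{q+1},\ \frac{p+q^3}{q+1}\right).
\end{equation}
\end{thm}
\begin{proof}
The eigenvalues of $X$ are real.
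By Lemma \ref{key}, at least $r-1$ of them equal $1$, and the sum of the squares of all of them is $(q^3-q)/(p+q)$.
Hence $r-1\leq(q^3-q)/(p+q)$, which is \eqref{bound}.

Suppose that equality holds.
Then all the other eigenvalues are zero, so $X=P$.
The diagonal matrix $qD+I$ has entries $q+1$ on $H$ and $0$ on $K$.
Restricting $E(qD+I)E=qP+E$ to $H$ therefore gives
\begin{equation*}
	(q+1)(E_H)^2-E_H=qP_H.
\end{equation*}
Substitute \eqref{E} and use $A_HJ=JA_H=pJ$.
This shows that $(q+1)(A_H+qI)^2-(p+q)(A_H+qI)$ is a linear combination of $J$ and $P_H$.
Now $P$ is constant on $M_1\times M_1$, because its rows and columns lie in $W$.
As $A_H$ is block diagonal, the adjacency matrix $B$ of $M_1=\Gamma(x)\cap\Gamma(y)$ satisfies
\begin{equation*}
	(q+1)(B+qI)^2-(p+q)(B+qI)=\gamma J
\end{equation*}
for some scalar $\gamma$.
The diagonal entries give $\gamma=(q+1)(p+q^2)-q(p+q)=p+q^3$.
The other entries show that two distinct nonadjacent vertices of $M_1$ have $\gamma/(q+1)$ common neighbors in $M_1$, and that two adjacent vertices have
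\begin{equation*}
	\frac{\gamma+p+q}{q+1}-2q=(q-1)(q-2)+\frac{2(p-1)}{q+1}.
\end{equation*}
Since $M_1$ is $p$-regular on $c_2$ vertices, its parameters are \eqref{mu}.
\end{proof}

\begin{ex}
The Conway--Smith graph $\mathrm{AT4}(1,2,3)$ attains \eqref{bound}.
Here $\Gamma(x)$ is the Petersen graph, $H$ is an induced matching with three edges, and $X$ is a projection of rank $2$.
The $\mu$-graph is $K_2$, so the last parameter in \eqref{mu} is vacuous.
Although $H$ has only two distinct eigenvalues, the proof above applies unchanged.
\end{ex}

\begin{rmk}
We did not assume that the $\mu$-graphs are connected.
If $W$ is defined using the connected components of $H$ in place of the $M_i$, the same argument shows that $H$ has at most $(p+q^3)(p+q)^{-1}$ components.
\end{rmk}

\section{Case $r=(p+q^3)(p+q)^{-1}$}\label{sec:eq}
In this section we keep the notation of Section \ref{sec:FC} and assume equality in \eqref{bound}, so that $X=P$.
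We have used this identity on $H$, and we now use it on $K$.
Put $p':=q(p-1)/(q+1)$.

\begin{lem}\label{restrict}
The graph $K$ is regular with valency $p'(q+1)$.
If $Eg=g$, then $g_K$ has sum zero and $A_Kg_K=p'g_K$.
\end{lem}
\begin{proof}
The three values found in the proof of Lemma \ref{key}(ii) give $f^\top Ef=0$, so $Ef=0$.
Hence $E$ annihilates the characteristic vector of $K$, which is a multiple of $\one-f$.
It follows that $g_K$ has sum zero and, by \eqref{E}, that $K$ is regular with valency $|K|/q-q=p'(q+1)$.

Next, $EDg=Xg=Pg$ vanishes on $K$.
The diagonal matrix $I-D$ has entries $0$ on $H$ and $(q+1)/q$ on $K$.
So restricting $E(I-D)g=g-EDg$ to $K$ gives $(q+1)E_Kg_K=qg_K$.
By \eqref{E} and $Jg_K=0$, this says that $A_Kg_K=p'g_K$.
\end{proof}

\begin{thm}\label{local}
Let $\Gamma$ be an $\mathrm{AT4}(p,q,r)$ graph with $r=(p+q^3)(p+q)^{-1}$.
Then every local graph of every second subconstituent of $\Gamma$ is strongly regular with parameters
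\begin{equation*}
	\bigl(pq^2,\ p'(q+1),\ 2p'-q,\ p'\bigr).
\end{equation*}
\end{thm}
\begin{proof}
The local graph of $\Gamma_2(y)$ at $x$ is $K$.
Lemma \ref{restrict}, applied to the columns of $E$ indexed by $K$, gives $(A_K-p'I)E_K=0$.
By \eqref{E} and $A_KJ=p'(q+1)J$, this becomes
\begin{equation*}
	(A_K)^2=p'qI+(p'-q)A_K+p'J.\qedhere
\end{equation*}
\end{proof}

For $r=2$, Theorem \ref{local} also follows from \cite[Theorem 4.4]{xlk}.

\begin{ex}
For $\mathrm{AT4}(9,3,3)$ and $\mathrm{AT4}(351,9,3)$, the parameters in Theorem \ref{local} are $(81,24,9,6)$ and $(28431,3150,621,315)$, respectively.
\end{ex}

\section{The graph $\mathrm{AT4}(q^3-2q,q,2)$}\label{sec:two}
For $r=2$, equality in \eqref{bound} means that $p=q^3-2q$.
In \cite{xlk} these graphs are excluded for $q\equiv3\pmod4$ by a parity obstruction, which is reached by computing the spectrum of the second subconstituent and applying the spectral excess theorem.
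In this section we reach the same obstruction from Lemma \ref{restrict}.

We use some further facts from \cite{jk2002}.
An $\mathrm{AT4}(p,q,2)$ graph has $b_1=(q^2-1)(p+1)$, $b_2=c_2$, $\theta_1=pq+p+q$, and Krein parameter $q_{11}^4=0$.
Moreover, if $V_i$ denotes the eigenspace of $\theta_i$, then the vectors constant on antipodal classes form the space $V_0+V_2+V_4$.
By \cite{cgs1978}, the condition $q_{11}^4=0$ means that $h\circ h'$ is orthogonal to $V_4$ for all $h,h'\in V_1$.

\begin{cor}[cf. {\cite[Corollary 4.6]{xlk}}]
If $q\equiv3\pmod4$, then there is no $\mathrm{AT4}(q^3-2q,q,2)$ graph.
\end{cor}
\begin{proof}
Let $\Gamma$ be such a graph, with the notation above, and write $v^*$ for the antipode of a vertex $v$.
The set $\Gamma_2(x)$ has $b_0b_1/c_2=2(p+1)(p+q^2-1)$ vertices.
This exceeds the number $2+2pq^2$ of its vertices that are equal or adjacent to $y$ or $y^*$.
So we can choose $z\in\Gamma_2(x)\cap\Gamma_2(y)$.

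For a vertex $v$, let $h_v$ take the values $q,1,0,-1,-q$ at distance $0,1,2,3,4$ from $v$.
Then $h_v\in V_1$, since $b_0=q\theta_1$, $q+a_1=\theta_1$, $b_2=c_2$, and $h_{v^*}=-h_v$.
The vector $\varphi:=h_y\circ h_z$ is constant on antipodal classes and orthogonal to $V_4$.
Its sum is $(q+\theta_1)(h_z(y)-h_z(y^*))=0$.
Hence $\varphi\in V_2$, and
\begin{equation}\label{orth}
	\sum_{u\in\Gamma(x)}h_y(u)h_z(u)=\theta_2\,\varphi(x)=0.
\end{equation}

Let $g$ be the restriction of $h_z$ to $\Gamma(x)$.
It equals $1$ on the neighbors of $z$, $-1$ on the neighbors of $z^*$, and $0$ elsewhere.
Lemma \ref{key}(i), applied to the pair $x,z$, gives $Eg=g$.
The restriction of $h_y$ spans $W$, so $Pg=0$ by \eqref{orth}.
Thus $g^\top Dg=g^\top Xg=0$; that is, the support of $g$ has $q$ times as many vertices in $K$ as in $H$.
It therefore has $2c_2q/(q+1)=q^3(q-1)$ vertices in $K$.

No edge joins $\Gamma(z)$ to $\Gamma(z^*)$, so Lemma \ref{restrict} shows that $K\cap\Gamma(z)$ has $q^3(q-1)/2$ vertices and is regular with valency $p'=q(q^2-q-1)$.
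For $q\equiv3\pmod4$ both numbers are odd, which is impossible.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCN}
A.E. Brouwer, A.M. Cohen, and A. Neumaier,
\emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{cgs1978}
P.J. Cameron, J.M. Goethals, and J.J. Seidel,
The Krein condition, spherical designs, Norton algebras and permutation groups,
\emph{Indag. Math. (Proceedings)} 81 (1978), 196--206.

\bibitem{vDKT}
E.R. van Dam, J.H. Koolen, and H. Tanaka,
Distance-regular graphs,
\emph{Electron. J. Combin.} (2016), \#DS22.

\bibitem{jk2002}
A. Juri\v{s}i\'{c} and J.H. Koolen,
Krein parameters and antipodal tight graphs with diameter 3 and 4,
\emph{Discrete Math.} 244 (2002), 181--202.

\bibitem{jk2007}
A. Juri\v{s}i\'{c} and J.H. Koolen,
Distance-regular graphs with complete multipartite $\mu$-graphs and AT4 family,
\emph{J. Algebraic Combin.} 25 (2007), 459--471.

\bibitem{jk2011}
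A. Juri\v{s}i\'{c} and J.H. Koolen,
Classification of the family $\mathrm{AT4}(qs,q,q)$ of antipodal tight graphs,
\emph{J. Combin. Theory Ser. A} 118 (2011), 842--852.

\bibitem{jkt2000}
A. Juri\v{s}i\'{c}, J.H. Koolen, and P. Terwilliger,
Tight distance-regular graphs,
\emph{J. Algebraic Combin.} 12 (2000), 163--197.

\bibitem{kl2023}
J.H. Koolen, J.-H. Lee, S.-D. Li, Y.-H. Li, X. Liang, and Y.-Y. Tan,
On the (non-)existence of tight distance-regular graphs: a local approach,
arXiv:2312.05595.

\bibitem{xlk}
Z.-J. Xia, J.-H. Lee, and J.H. Koolen,
A new feasibility condition for the AT4 family,
\emph{Electron. J. Combin.} 30(2) (2023), \#P2.7.
Statement numbers refer to arXiv:2204.07842.

\end{thebibliography}

\end{document}
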